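\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Tail Bounds for Randomly Signed Sums\\ Beyond Tomaszewski's Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=\sum a_ix_i$, where $\sum a_i^2=1$ and the $x_i$ are independent random signs. We prove that $\Pr[|X|\le 3/2]\ge 3/4$. Hence $\sup_X\Pr[X>t]=1/8$ for all $3/2\le t<\sqrt3$; the Keller--Klein proof of Tomaszewski's conjecture determines this supremum for $1\le t<\sqrt2$. We also prove the sharp bound $\Pr[|X|<\sqrt2]\ge 11/16$, which has a single exception.

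The main tool is a continuity correction that compares $X$ with a unimodal variable.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{Rademacher sum} is a variable $X=\sum_{i=1}^n a_ix_i$ with real weights $a_i$ and independent uniform signs $x_i$. It is \emph{normalized} if $\sum a_i^2=1$. Tomaszewski asked in 1986 whether every normalized sum satisfies
\begin{equation}\label{eq:toma}
\Pr[|X|\le1]\ge 1/2
\end{equation}
(see~\cite{Guy}). Holzman and Kleitman~\cite{HK} obtained the sharp bound $\Pr[|X|<1]\ge3/8$ for sums with at least two nonzero weights. After further progress in~\cite{BH,BHZ,DHT}, Keller and Klein~\cite{KK} proved~\eqref{eq:toma}.

Their theorem concerns the function
\[
F(t)=\sup\{\Pr[X>t] : X \text{ a normalized Rademacher sum}\}.
\]
It says that $F(t)\le1/4$ for $t\ge1$, and this is optimal for $t<\sqrt2$. Keller and Klein asked for a description of $F$ on the whole line. For $t<0$ the answer is due to Hollom and Portier~\cite{HP}, building on Dvo\v{r}\'ak and Klein~\cite{DK}. On $[0,1)$ one trivially has $F=1/2$.

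Much less is known from $\sqrt2$ on. Equal weights were studied in~\cite{HZ}, but they are not always extremal~\cite{Pin}. The best upper bound on $[\sqrt2,\sqrt3)$ that we know of is the Gaussian comparison of Bentkus and Dzindzalieta~\cite{BD}. It gives $1/4$ at $t=\sqrt2$, about $0.212$ at $t=3/2$, and more than $0.132$ throughout the interval.

\subsection{Our results}

Our main theorem halves the Keller--Klein bound for $t\ge3/2$.

\begin{theorem}\label{thm:main}
Every normalized Rademacher sum satisfies $\Pr[|X|\le 3/2]\ge 3/4$.
\end{theorem}

The constant $3/4$ is attained by $(x_1+x_2+x_3)/\sqrt3$. Our second theorem concerns the point $\sqrt2$. Call a normalized sum \emph{exceptional} if it has exactly two nonzero weights, both of absolute value $1/\sqrt2$.

\begin{theorem}\label{thm:second}
Every normalized Rademacher sum that is not exceptional satisfies
\[
\Pr[|X|<\sqrt2]\ge 11/16.
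\]
\end{theorem}

Here equality holds for $(2x_1+x_2+x_3+x_4+x_5)/\sqrt8$. Applied to $(x_0+X)/\sqrt2$, Theorem~\ref{thm:second} gives $\Pr[|X|\ge1]+\Pr[|X|\ge3]\le5/8$ whenever $X$ has at least two nonzero weights. It therefore contains the Holzman--Kleitman theorem. Since exceptional sums never exceed $\sqrt2$, the two theorems yield the following.

\begin{corollary}
$F(t)=1/8$ for $3/2\le t<\sqrt3$, and $1/8\le F(t)\le 5/32$ for $\sqrt2\le t<3/2$.
\end{corollary}

We expect that $F=1/8$ on all of $[\sqrt2,\sqrt3)$. \emph{We do not prove this} on $[\sqrt2,3/2)$; see Section~\ref{sec:open}. Also, Theorem~\ref{thm:main} uses~\eqref{eq:toma} and does not reprove it. The proof of Theorem~\ref{thm:second} uses neither~\eqref{eq:toma} nor~\cite{BD}.

\subsection{Our tools}

\paragraph{A continuity correction.} The zero-bias transform of Goldstein and Reinert~\cite{GR} turns a Rademacher sum $G$ into a unimodal variable $G^*$. We observe that $\Pr[G\ge y]\le\Pr[G^*\ge y-M]$, where $M$ is the largest weight. The argument behind Gauss's inequality for unimodal laws then applies to $G$. This takes the place of the Berry--Esseen estimates of~\cite{KK}.

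\paragraph{A semi-inductive argument.} When the three largest weights add up to at least the threshold, we stop a partial sum at a suitable level and reduce to a shorter sum. This adapts the two-weight argument of~\cite[Section~5]{KK}. Stopping times entered the subject in~\cite{BNR}.

\paragraph{Quadratic majorants with a jump.} In the remaining cases we condition on four signs, and bound the resulting step function by a quadratic plus an indicator. Without the indicator, this is the refined Chebyshev method of~\cite{BD,DHT,KK}. The indicator lets us use~\eqref{eq:toma}, or a small-ball estimate, together with the variance.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} sets up the induction, and Section~\ref{sec:zero} proves the continuity correction. Sections~\ref{sec:ind} and~\ref{sec:small} treat the cases common to both theorems. Section~\ref{sec:four} develops the majorant method. Sections~\ref{sec:second} and~\ref{sec:main} complete the two proofs. Some routine evaluations are explained in Appendix~\ref{app}.

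\section{Preliminaries and Structure of the Proof}\label{sec:prelim}

\subsection{Notation}

The sum $X$ is normalized, with $a_1\ge\dots\ge a_n>0$. We write $a,b,c,d$ for $a_1,a_2,a_3,a_4$, and put
\[
V_3=a^2+b^2+c^2,\qquad V=V_3+d^2,\qquad \sigma=\sqrt{1-V}.
\]
The threshold is $t=3/2$ for Theorem~\ref{thm:main} and $t=\sqrt2$ for Theorem~\ref{thm:second}. We write $y_+=\max(y,0)$, and $Q$ denotes the standard Gaussian tail.

Most numerical estimates are instances of one fact, which we use without comment. For $\lambda,\tau\ge0$, the function
\begin{equation}\label{eq:cs}
v\mapsto\lambda\sqrt{v-v_0}+\tau\sqrt{v_1-v}
\end{equation}
is concave. Its maximum is $\sqrt{(\lambda^2+\tau^2)(v_1-v_0)}$, attained where $v-v_0=(v_1-v_0)\lambda^2/(\lambda^2+\tau^2)$.

\subsection{Two known results and a basic lemma}

For every Rademacher sum $Y$ with $\Var Y\le v$, where $v>0$, and every $u>0$,
\begin{align}
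\Pr[Y>\sqrt v]&\le 1/4 &&\text{(Keller and Klein~\cite{KK})},\label{eq:KK}\\
\Pr[Y\ge u\sqrt v]&\le 3.18\,Q(u) &&\text{(Bentkus and Dzindzalieta~\cite{BD})}.\label{eq:BD}
\end{align}
We apply these to pairs of thresholds through the identity
\begin{equation}\label{eq:pair}
\Pr[Y>y-\delta]+\Pr[Y>y+\delta]=2\Pr[Y+\delta x_0>y],
\end{equation}
in which $x_0$ is a new independent sign.

\begin{lemma}\label{lem:base}
Both theorems hold for $n\le4$.
\end{lemma}

\begin{proof}
Pad the weight vector $\mathbf a$ with zeros. Up to negation, the sixteen sign vectors form two orthogonal bases of $\mathbb R^4$, according to the parity of the number of minus signs. On each basis the four values of $X^2$ sum to $4$. If two of them, at $v$ and $v'$, are at least $2$, then $\mathbf a=\sqrt2(\pm v\pm v')/4$, so $X$ is exceptional. Otherwise $\Pr[|X|\ge\sqrt2]\le1/4$.
\end{proof}

\subsection{Structure of the proof}

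Each theorem is proved by induction on $n$. From now on $n\ge5$, so $\sigma>0$. There are three regions.
\begin{itemize}
\item $a+b+c\ge t$. This is the only place where the induction hypothesis is used (Section~\ref{sec:ind}).
\item $a+b+c<t$, with $d$ or $V_3$ small. Here the continuity correction suffices (Section~\ref{sec:small}).
\item $a+b+c<t$ and $d>0.2$. Here we eliminate four variables (Sections~\ref{sec:four}--\ref{sec:main}).
\end{itemize}
There is little room even away from the extremal sums. For instance, the weights $(2,1,1,1,1,1,1,1)/\sqrt{11}$ give $\Pr[X>3/2]=15/128$.

\section{A Continuity Correction for Rademacher Sums}\label{sec:zero}

\begin{lemma}\label{lem:zero}
Let $G=\sum b_ix_i$, with $0<b_i\le M$ and $\Var G=v$.
\begin{enumerate}
\item[(a)] There is a random variable $R>0$ with $\E R^2\le3v$ such that, for all $y>0$,
\[
2\Pr[G\ge y]\le \E\big(1-(y-M)_+/R\big)_+ .
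\]
\item[(b)] If $M\le y\le 2\sqrt{v/3}$, then $\Pr[|G|\le y]\ge y/\sqrt{12v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G_i=G-b_ix_i$. Let $I$ be an index with $\Pr[I=i]=b_i^2/v$, and let $U$ be uniform on $[-1,1]$, with $I$, $U$ and the signs independent. The zero-bias transform of $G$ is $G^*=G_I+b_IU$. For almost every $y$, its density is
\[
\sum_i\frac{b_i}{2v}\Pr[|G_i-y|<b_i]=\frac1v\,\E\big[G\,\one_{\{G>y\}}\big].
\]
This density is even, and nonincreasing for $y\ge0$. Hence $G^*$ is a mixture of uniform laws on intervals $[-R,R]$. Moreover,
\[
\E R^2=3\,\E(G^*)^2=3\sum_i \frac{b_i^2}{v}\Big(v-\frac{2b_i^2}{3}\Big)\le3v.
\]

Given $I$ and $G_I$, consider the interval $J=[G_I-b_I,G_I+b_I]$, of length at most $2M$. The variable $G^*$ is uniform on $J$, while $G$ is a uniformly chosen endpoint of $J$.

(a) If one endpoint of $J$ is at least $y$, then at least half of $J$ lies above $y-M$. If both are, then all of $J$ does. Thus $\Pr[G\ge y]\le\Pr[G^*\ge y-M]$, which is the claim for $y>M$. For $0<y\le M$ the claim follows from the symmetry of $G$.

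(b) Since $y\ge M$, if $J$ meets $[-y,y]$ then one of its endpoints lies in $[-y,y]$. Therefore
\[
2\Pr[|G|\le y]\ge\Pr[|G^*|\le y]=\E\min(1,y/R).
\]
Put $R_0=\sqrt{3v}$. The expression $y(3R_0^2-R^2)/(2R_0^3)$ is at most $y/R$ by convexity in $R^2$. It is at most $1$ because $y\le2R_0/3$. Its expectation is at least $y/R_0$, which proves (b).
\end{proof}

\section{The Case $a+b+c\ge t$, via a Semi-Inductive Argument}\label{sec:ind}

We isolate the stopping rule, since it is needed again in Section~\ref{sec:main}.

\begin{lemma}\label{lem:stop}
Let $G=\sum b_ix_i$ with $b_1\ge b_2\ge\dots>0$, and let $L\ge0$. Reveal the signs in order until a partial sum $S$ exceeds $L$. If this never happens, then $G\le L$. Otherwise, given the revealed signs, $G=S+Z$, where $Z$ is a Rademacher sum in the remaining signs and
\[
L<S\le L+b_1,\qquad \Var Z\le\Var G-S(S-L).
\]
If $L=0$, the last inequality is strict unless we stop at the first step.
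\end{lemma}

\begin{proof}
If we stop at step $k$, then $S-L\le b_k$. Hence $\sum_{i\le k}b_i^2\ge b_k\sum_{i\le k}b_i\ge(S-L)S$. If $L=0$ and $k>1$, then $\sum_{i\le k}b_i^2>b_k^2\ge S^2$.
\end{proof}

\begin{proposition}\label{prop:ind}
Suppose that $a+b+c\ge t\ge\sqrt2$.
\begin{enumerate}
\item[(a)] If $\Pr[Y>t]\le1/8$ for all normalized sums $Y$ with fewer than $n$ terms, then $\Pr[X>t]\le1/8$.
\item[(b)] If $t=\sqrt2$ and Theorem~\ref{thm:second} holds for sums with fewer than $n$ terms, then it holds for $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=a+b+c-t$ and $G=\sum_{i\ge4}a_ix_i$. For $I\subseteq\{1,2,3\}$ write $a_I=\sum_{i\in I}a_i$. We eliminate three variables, and use the symmetry of $G$ in the term $I=\emptyset$:
\begin{equation}\label{eq:eight}
8\Pr[X>t]=\E\Big[\one_{\{G<L\}}+\sum_{I\neq\emptyset}\one_{\{G>2a_I-L\}}\Big].
\end{equation}
Since $a+b<\sqrt2\le t$, we have $c>L$. So $2a_I-L>L$ for all $I\ne\emptyset$.

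Apply Lemma~\ref{lem:stop} to $G$. If we never stop, the bracket in~\eqref{eq:eight} is at most $1$. Otherwise, condition on the revealed signs and put
\[
\varepsilon=S-L,\qquad \tilde a_i=a_i-S,\qquad Y=\sum_{i\le3}\tilde a_ix_i+Z,\qquad t'=\varepsilon+\sum_{i\le3}\tilde a_i=t-2S.
\]
For $I\ne\emptyset$ we have $\varepsilon+2\tilde a_I\le2a_I-L-S$. The conditional expectation of the bracket is therefore
\[
\Pr[Z>\varepsilon]+\sum_{I\ne\emptyset}\Pr[Z>2a_I-L-S]\le\sum_{I}\Pr[Z>\varepsilon+2\tilde a_I]=8\Pr[Y>t'].
\]
The sum $Y$ has fewer than $n$ terms. Also $S\le L+d\le2-t<t/2$, so $t'>0$. By Lemma~\ref{lem:stop},
\[
\Var Y\le1-2S(t+L)+3S^2-S(S-L)=1-2St+2S^2-SL.
\]
Consequently
\begin{equation}\label{eq:gain}
(t'/t)^2-\Var Y\ge 2S(1-2/t^2)(t-S)+SL\ge0.
\end{equation}
Thus $\Pr[Y>t']\le1/8$ under the hypothesis of (a), and (a) follows.

For (b), repeat the argument with non-strict inequalities in all the events. It gives $\Pr[X\ge\sqrt2]\le5/32$, unless some outcome has $(t')^2=2\Var Y$ with $Y$ a multiple of an exceptional sum. Suppose that this happens. Equality in~\eqref{eq:gain} forces $L=0$ and a stop at the first step, so $S=d$. The weights of $Y$ are then nonnegative. Two of them equal $t'/2$ and the others vanish, so they sum to $t'=t-2d$. As $\sum\tilde a_i=t-3d$, we get $a_5+\dots+a_n=d$ and $n\in\{5,6\}$. The weights of $X$ are therefore proportional to $(2,1,1,1,1)$ or to $(2,2,2,2,1,1)$. For these, $\Pr[X\ge\sqrt2]$ equals $5/32$ and $1/8$, respectively.
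\end{proof}

\emph{From now on we assume $a+b+c<t$.}

\section{The Case of a Small Fourth Weight}\label{sec:small}

Let $g_1\ge\dots\ge g_8$ be the values of $\pm a\pm b\pm c$. Put $\rho=\sqrt{1-V_3}$ and $u_j=(t-g_j-d)_+$.

\begin{lemma}\label{lem:gauss}
Let $0\le\alpha<K$. Suppose that for every integer $k$ with $\alpha<k\le8$,
\begin{equation}\label{eq:gauss}
\frac{u_1+\dots+u_k}{k}\ge\theta_k\rho,\qquad\text{where}\quad\theta_k=\frac{2(k-\alpha)^{3/2}}{3k\sqrt{K-\alpha}}.
\end{equation}
Then $\Pr[|X|\ge t]\le K/8$.
\end{lemma}

\begin{proof}
All the thresholds $t-g_j$ are positive. Apply Lemma~\ref{lem:zero}(a) to $\sum_{i\ge4}a_ix_i$, with $M=d$. Writing $U_k=u_1+\dots+u_k$, we get
\[
8\Pr[|X|\ge t]\le\E\sum_j(1-u_j/R)_+=\E\max_{0\le k\le8}(k-U_k/R).
\]
Let $\lambda=(K-\alpha)/(3\rho^2)$. For $k>\alpha$, the AM--GM inequality and~\eqref{eq:gauss} give
\[
U_k/R+\lambda R^2\ge3(\lambda U_k^2/4)^{1/3}\ge k-\alpha.
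\]
So the maximum is at most $\alpha+\lambda R^2$, whose expectation is at most $K$.
\end{proof}

\begin{proposition}\label{prop:small}
Theorem~\ref{thm:main} holds for $X$ in regions I--III below, and Theorem~\ref{thm:second} holds for $X$ in regions IV and V.
\[
\begin{array}{c|l|ccc}
&\text{region}&t&K&\alpha\\\hline
\mathrm{I}&V_3\le0.21&3/2&2&0\\
\mathrm{II}&0.21\le V_3\le0.5,\ \ d\le0.2&3/2&2&3/4\\
\mathrm{III}&V_3\ge0.5,\ \ d\le0.225&3/2&2&5/4\\
\mathrm{IV}&V_3\le0.55,\ \ d\le0.2&\sqrt2&5/2&9/8\\
\mathrm{V}&V_3\ge0.55,\ \ d\le0.2&\sqrt2&5/2&2
\end{array}
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:gauss} with the listed $K$ and $\alpha$. In region III we have $\theta_2=1/4$. Since $a+b+\rho/2\le\sqrt{2+1/4}=t$, we have $u_2\ge t-a-b\ge\rho/2$, which gives~\eqref{eq:gauss} for $k=2$.

In all other cases it suffices to have
\begin{equation}\label{eq:mean}
\bar g_k+d+\theta_k\rho\le t,\qquad\text{where }\ \bar g_k=(g_1+\dots+g_k)/k.
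\end{equation}
These inequalities are verified in Appendix~\ref{app}.
\end{proof}

\emph{From now on we also assume $d>0.2$.}

\section{Eliminating Four Variables}\label{sec:four}

Let $X'=\sigma^{-1}\sum_{i\ge5}a_ix_i$. Let $h_1\ge\dots\ge h_{16}$ be the values of $\pm a\pm b\pm c\pm d$, so that $h_{17-j}=-h_j$. The three largest are
\[
h_1=a+b+c+d,\qquad h_2=a+b+c-d,\qquad h_3=a+b-c+d.
\]
Up to sign, the others are
\[
\begin{gathered}
p=a-b+c+d,\qquad q=-a+b+c+d,\\
r=a+b-c-d,\qquad s=a-b+c-d,\qquad w=a-b-c+d.
\end{gathered}
\]
We have $p\ge|q|$, $\min(p,r)\ge s\ge|w|$ and $s\ge-q$. Therefore
\[
h_4=\max(p,r),\quad h_5=\max(\min(p,r),q),\quad h_6=\max(s,\min(r,q)),\quad h_7\le s,
\]
and $h_8=\min(|q|,|w|)$. Note also that $p+r=2a$, $r+q=2b$ and $s+q=2c$.

\begin{lemma}\label{lem:h}
The following bounds hold:
\begin{gather*}
h_1\le2\sqrt V,\qquad h_2\le\sqrt{3V}-0.2,\qquad h_3\le a+b\le\sqrt{2(V-0.08)},\\
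r\le\sqrt{2V}-0.4,\qquad h_4\le\sqrt{4V/3},\qquad h_5\le\max(a,q)\le\sqrt V,\\
h_6\le\max(b,s),\qquad b\le\sqrt{(V-0.08)/2},\qquad s\le a-0.2\le\sqrt{V-0.12}-0.2,\\
h_8\le\sqrt{V/7}.
\end{gather*}
\end{lemma}

\begin{proof}
For $h_4$, use $p\le a+(b+c+d)/3$ and $\sqrt{2V}-0.4\le\sqrt{4V/3}$. For $h_8$ there are three cases.
\begin{itemize}
\item If $q,w\ge0$, then $h_8\le(9w+5q)/14\le(2a+b+c+d)/7\le\sqrt{V/7}$.
\item If $w<0$, then $h_8\le c-d\le\sqrt{V/3}-0.2\le\sqrt{V/7}$.
\item If $q<0$, then $h_8\le a-0.6\le a/\sqrt7$, as $a^2\le0.88$.
\end{itemize}
The rest follows from $a\ge b\ge c\ge d>0.2$ and the Cauchy--Schwarz inequality.
\end{proof}

We consider functions of the form $m(y)=\alpha+\beta y^2+\gamma\one_{\{y>\kappa\}}$, with $\alpha,\gamma\ge0$ and $\beta>0$. Put $\tau_j=\inf\{y\ge0:m(y)\ge j\}$, and consider the conditions
\begin{equation}\tag{$C_j$}
h_j+\tau_j\sigma\le t .
\end{equation}

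\begin{lemma}\label{lem:major}
Suppose that $(C_j)$ holds for all $\alpha<j\le16$, and that $\alpha\ge2$ or $h_1<t$. Then
\[
16\Pr[|X|>t]\le\E\, m(|X'|)=\alpha+\beta+\gamma\Pr[|X'|>\kappa].
\]
If $\gamma=0$, the same bound holds for $16\Pr[|X|\ge t]$.
\end{lemma}

\begin{proof}
Given $|X'|=y$, the number of choices of $x_1,\dots,x_4$ with $|X|>t$ is $N_++N_-$, where $N_\pm=\#\{j:h_j\pm\sigma y>t\}$.

If $N_->0$, then $h_1\ge t+\sigma y$, so $\alpha\ge2$. Since $h_1+h_2=2(a+b+c)<2t$, we get $h_2+\sigma y<t$. Thus $N_++N_-\le2\le m(y)$.

If $N_-=0$ and $N_+=j>\alpha$, then $(C_j)$ gives $y>\tau_j$, so $m(y)\ge j$. If $N_-=0$ and $N_+\le\alpha$, then $N_+\le m(y)$ trivially. For $\gamma=0$ the function $m$ is continuous, and the same proof applies to the event $|X|\ge t$.
\end{proof}

The conditions with $j\ge9$ can be checked all at once.

\begin{lemma}\label{lem:high}
The conditions $(C_9),\dots,(C_{16})$ hold if $\sigma^2\le0.3\beta$ and either
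\begin{enumerate}
\item[(i)] $m(t/\sigma)\ge11$, or
\item[(ii)] $m(t/\sigma)\ge10$, $t=3/2$, $h_6\ge0.1$ and $a\ge0.3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m(t/\sigma)\ge j_0$, then $\tau_j^2\sigma^2\le t^2+0.3(j-j_0)_+$. It thus suffices to have
\[
(t+h_{17-j})^2-t^2\ge0.3(j-j_0)_+.
\]
We know that $h_8\ge0$, $h_5\ge c$, $h_4\ge a$, $h_2\ge h_3\ge a+d$ and $h_1\ge a+3d$. In case (i), $h_5,\dots,h_1$ are at least $0.2,0.2,0.4,0.4,0.8$, and $t\ge\sqrt2$. In case (ii), $h_6,\dots,h_1$ are at least $0.1,0.2,0.3,0.5,0.5,0.9$. These values suffice.
\end{proof}

\section{Theorem~\ref{thm:second} for $d>0.2$}\label{sec:second}

Here $t=\sqrt2$ and $V>0.16$. We take $m(y)=5-\beta+\beta y^2$, where
\[
\beta=\frac{6(1-V)}{1+V}\ \text{ if } V\le\tfrac13,\qquad \beta=3\ \text{ if }\tfrac13<V\le0.6,\qquad\beta=2\ \text{ if }V>0.6.
\]
Then $\E\,m(|X'|)=5$, and $\tau_j^2=1+(j-5)/\beta$ for $j>\alpha=5-\beta$. If $\alpha<2$, then $h_1\le2/\sqrt3<t$. In all three ranges $\sigma^2\le0.3\beta$ and $m(t/\sigma)\ge11$. By Lemmas~\ref{lem:major} and~\ref{lem:high}, it remains to check $(C_j)$ for $\alpha<j\le8$.

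\paragraph{The range $V\le1/3$.} Now $\tau_j^2\sigma^2=\big(j+1-(11-j)V\big)/6$. In this range $\sqrt{V-0.12}-0.2\le\sqrt{V/3}$. So Lemma~\ref{lem:h} gives $h_j\le\lambda_j\sqrt V$, with
\[
(\lambda_1^2,\dots,\lambda_8^2)=\big(4,\,3,\,2,\,\tfrac43,\,1,\,\tfrac12,\,\tfrac13,\,\tfrac17\big).
\]
Hence
\[
(h_j+\tau_j\sigma)^2\le(j+1)\Big(\frac{\lambda_j^2}{11-j}+\frac16\Big)\le2\qquad(j\le8).
\]

\paragraph{The range $V>1/3$.} Insert the bounds of Lemma~\ref{lem:h} and maximize over $V$ by~\eqref{eq:cs}. This gives the following upper bounds on $h_j+\tau_j\sigma$.
\[
\begin{array}{c|cccccc}
j&3&4&5&6&7&8\\\hline
1/3<V\le0.6&1.39&\sqrt2&\sqrt2&1.30&1.34&1.38\\
V>0.6&-&1.36&\sqrt2&1.36&1.39&1.30
\end{array}
\]
None exceeds $\sqrt2$, so $\Pr[|X|\ge\sqrt2]\le5/16$. Together with Lemma~\ref{lem:base} and Propositions~\ref{prop:ind}(b) and~\ref{prop:small}, this proves Theorem~\ref{thm:second}.\qed

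\section{Theorem~\ref{thm:main}: The Remaining Cases}\label{sec:main}

Here $t=3/2$. By Proposition~\ref{prop:small} we may assume that $V_3>0.21$, that $d>0.2$, and that $V_3<0.5$ or $d>0.225$. In particular $V>1/4$. We start with two estimates.

First,
\begin{equation}\label{eq:h3}
h_3+\sigma/\sqrt2\le t.
\end{equation}
Indeed, if $V_3<0.5$, the left side is at most $\sqrt{2V_3}+\sqrt{(1-V_3)/2}\le3/2$. If $d>0.225$, it is at most $\sqrt{2.5(1-2d^2)}<3/2$.

Second, if $h_1\ge t$, then $V\ge a^2+(t-a)^2/3$. Equivalently, $\sigma^2+\frac43(a-\frac38)^2\le\frac7{16}$. Hence, for all $\tau\ge0$,
\begin{equation}\label{eq:big}
h_1\ge t\quad\Longrightarrow\quad\sigma^2\le\tfrac7{16}\quad\text{and}\quad a+\tau\sigma\le\tfrac38+\sqrt{\tfrac7{16}\big(\tau^2+\tfrac34\big)}.
\end{equation}

We now distinguish three cases. In all sub-cases but one, we apply Lemma~\ref{lem:major} with a function satisfying $\E\,m(|X'|)\le4$.

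\subsection{The case $p+\sigma>t$}

Consider the unit vectors $z=(a,b,c,d,\sigma)$ and $e=(3,1,1,1,3)/\sqrt{21}$. Since $p\le a+(b+c+d)/3$, we have $\langle z,e\rangle>\sqrt{27/28}$. So for any vector $\ell$ with $A=\langle\ell,e\rangle\ge0$ and $B=\sqrt{|\ell|^2-A^2}>0$,
\begin{equation}\label{eq:cap}
A\sqrt{27/28}-B/\sqrt{28}<\langle\ell,z\rangle<A+B/\sqrt{28}.
\end{equation}
In particular,
\[
a>\tfrac12,\qquad \tfrac12<\sigma<0.8,\qquad a-b>0.17,\qquad|q|<0.38.
\]
Let $\kappa=\sqrt{11/12}$. As $3d^2\le1-a^2-\sigma^2<1/2$, we have $d<\kappa\sigma$. Lemma~\ref{lem:zero}(b) therefore applies to $X'$, and gives
\[
\Pr[|X'|>\kappa]\le1-\sqrt{11}/12<0.724.
\]
We take
\[
m(y)=\begin{cases}
1+\frac{12}5y^2+\frac45\one_{\{y>\kappa\}},&h_1<t,\\[2pt]
2+\frac85y^2+\frac8{15}\one_{\{y>\kappa\}},&h_1\ge t.
\end{cases}
\]
For both functions, $\E\,m(|X'|)<3.99$, $\tau_2^2\le5/12$, $\tau_3^2\le5/6$ and $\tau_4=\kappa$.

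Condition $(C_4)$ holds because $4/3+\kappa^2=t^2$. Next, $h_2+h_3+p=3a+b+c+d\le\sqrt{12V}$ and $h_2\ge h_3\ge p>t-\sigma$. This yields $(C_2)$ and $(C_3)$:
\[
h_2+\tau_2\sigma<\sqrt{12+(2+\tau_2)^2}-3<1.36,\qquad
2(h_3+\tau_3\sigma)<\sqrt{12+(1+2\tau_3)^2}-\tfrac32<2.98.
\]

\paragraph{Sub-case $h_1<t$.} Here $\tau_j^2=(5j-9)/12$ for $j\ge5$. We have $h_5,h_6,h_7\le\max(r,q)$ and $h_8\le|q|$. Since $r=2a-p<2a+\sigma-t$ and $a^2+\sigma^2\le0.88$,
\[
r+\tau_7\sigma<\sqrt{0.88\big(4+(1+\tau_7)^2\big)}-\tfrac32<1.49.
\]
By~\eqref{eq:cap},
\[
|q|+\tau_8\sigma<\frac{3\tau_8}{\sqrt{21}}+\sqrt{\frac{4+4\tau_8^2/7}{28}}<1.495.
\]
So $(C_5),\dots,(C_8)$ hold. Lemma~\ref{lem:high}(ii) applies, as $\sigma<0.8$, $a>1/2$ and $h_6\ge s\ge a-b>0.17$.

\paragraph{Sub-case $h_1\ge t$.} Here $\tau_j^2=(15j-38)/24$ for $j\ge5$. We have $h_5\le a$ and $h_7\le h_6\le a-0.17$. So~\eqref{eq:big} gives $h_5+\tau_5\sigma<1.38$ and $h_6+\tau_7\sigma<1.45$.

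From $a>1/2$ and $\sigma^2+\frac43(a-\frac38)^2\le\frac7{16}$ we get $V\ge7/12$. Hence $h_8+\tau_8\sigma\le\sqrt{V/7}+\tau_8\sigma<1.49$, and Lemma~\ref{lem:high}(i) applies.

\medskip
In the two remaining cases $p+\sigma\le t$. Since $r+\sigma\le\sqrt3-0.4<t$, we then have
\begin{equation}\label{eq:h4}
h_4+\sigma\le t.
\end{equation}

\subsection{The case $p+\sigma\le t$, $h_1\ge t$}

\paragraph{Sub-case $q+\sqrt{3/2}\,\sigma\le t$.} Take $m(y)=2+2y^2$, so that $\tau_j^2=(j-2)/2$. Conditions $(C_3)$ and $(C_4)$ are~\eqref{eq:h3} and~\eqref{eq:h4}. By~\eqref{eq:big},
\[
a+\sqrt2\,\sigma<1.48,\qquad a-0.2+\sqrt3\,\sigma<1.46.
\]
We have $h_5\le\max(a,q)$, $h_6\le a$ and $h_8\le h_7\le a-0.2$. So $(C_5),\dots,(C_8)$ hold. Lemma~\ref{lem:high}(i) applies, since $\sigma^2\le7/16$.

\paragraph{Sub-case $q+\sqrt{3/2}\,\sigma>t$.} Now the four largest weights are nearly equal, and we argue directly. Let $G=\sigma X'$. We must show that
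\begin{equation}\label{eq:goal}
\sum_{j=1}^{16}\Pr[G>t-h_j]\le2.
\end{equation}
Put $\mu=h_1/2\ge3/4$. Then $\sigma^2\le1-\mu^2$ and $q=\mu-(r+s+w)/2\le\mu-r/2$. Hence
\[
\tfrac32+\tfrac r2<\mu+\sqrt{\tfrac32(1-\mu^2)}.
\]
The right side is decreasing for $\mu\ge3/4$. It follows that
\[
\mu<0.9,\qquad|w|\le s\le r<0.121,\qquad r^2<0.015.
\]
Also $q>t-\sqrt{3/2}\,\sigma>0.68$.

\emph{The values $h_2,h_3,p,q$.} The pair $(h_2,q)$ has midpoint $\mu-w/2$, and the pair $(h_3,p)$ has midpoint $\mu+w/2$. Each has half-difference $\delta$ with $0\le\delta\le r$. We have
\[
\mu+|w|/2+\sqrt{\sigma^2+\delta^2}\le0.061+\mu+\sqrt{1.015-\mu^2}<1.49.
\]
By~\eqref{eq:pair} and~\eqref{eq:KK}, each pair contributes at most $1/2$ to~\eqref{eq:goal}.

\emph{The other twelve values.} Let $L=h_1-t\in[0,0.3)$. By symmetry, these values contribute
\[
\E\Big[\one_{\{G<L\}}+\sum_y\one_{\{G>y\}}\Big].
\]
Here $y$ runs over the six numbers $t\pm r$, $t\pm s$, $t\pm w$, and over five numbers that are at least $t+q>2.18$. All eleven exceed $L$. Apply Lemma~\ref{lem:stop} to $G$. If we never stop, the bracket is at most $1$.

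Otherwise, condition on the revealed signs. We have $S\le L+d<3/4$ and $\sigma^2\le1-(t+L)^2/4\le7/16-3L/4$. Therefore
\[
\Var Z\le\sigma^2-S(S-L)\le 7/16-S^2.
\]
The event $G<L$ now has probability at most $1/2$, because $S>L$. For the other events we use the inequality $S+u\sqrt{v-S^2}\le\sqrt{v(1+u^2)}$.

For $\delta\in\{r,s,w\}$, the sum $Z+\delta x_0$ has variance at most $0.4525-S^2$, and $0.4525(1+1.99^2)<t^2$. By~\eqref{eq:pair} and~\eqref{eq:BD}, the thresholds $t\pm\delta$ together contribute at most $2\cdot3.18\,Q(1.99)$. Since $\frac7{16}(1+3^2)<2.18^2$, each of the five large thresholds contributes at most $3.18\,Q(3)$.

As $Q(1.99)<0.0233$ and $Q(3)<0.00135$, the conditional expectation of the bracket is at most
\[
\tfrac12+3.18\,(6\cdot0.0233+5\cdot0.00135)<0.97.
\]
The twelve values thus contribute at most $1$, and~\eqref{eq:goal} follows.

\subsection{The case $p+\sigma\le t$, $h_1<t$}

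\paragraph{Sub-case $h_3+\frac{\sqrt3}2\sigma>t$.} The function $\sqrt{2(V-0.08)}+\frac{\sqrt3}2\sqrt{1-V}$ is less than $3/2$ for $V\le0.44$. Hence $V>0.44$, and $a+b\ge h_3>0.85$.

Take $m(y)=2+2y^2$ again. Conditions $(C_3)$ and $(C_4)$ are~\eqref{eq:h3} and~\eqref{eq:h4}. Note that $q+2h_3\le2a+2b+c+d$ and $s+3h_3\le4a+2b$. Combining these with the assumption of the sub-case, we get
\begin{align*}
q+\sqrt{3/2}\,\sigma&<\sqrt{10+\big(\sqrt{3/2}+\sqrt3\big)^2}-3<1.33,\\
s+\sqrt3\,\sigma&<\sqrt{0.92\,(20+75/4)}-\tfrac92<1.48.
\end{align*}
Moreover, $a+\sqrt{3/2}\,\sigma\le\sqrt{2.5\cdot0.88}<1.49$. Since $V>0.44$, we also have
\[
b+\sqrt2\,\sigma\le\sqrt{0.18}+\sqrt{1.12}<1.49.
\]
These four bounds give $(C_5),\dots,(C_8)$.

Finally, $r=2(a+b)-h_1>0.2$ and $s+q=2c>0.4$, so $h_6=\max(s,\min(r,q))\ge0.1$. Also $a\ge\sqrt V/2>0.3$ and $\sigma^2<0.56$. Thus Lemma~\ref{lem:high}(ii) applies.

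\paragraph{Sub-case $h_3+\frac{\sqrt3}2\sigma\le t$.} Take
\[
m(y)=3-\tfrac34\beta+\beta y^2+\big(2-\tfrac12\beta\big)\one_{\{y>1\}},\qquad
\beta=\max\Big(\frac83,\ \frac{24\sigma^2}{9-5\sigma^2}\Big).
\]
Since $\sigma^2<3/4$, we have $\beta<24/7$, so all coefficients are positive. By~\eqref{eq:KK} we have $\Pr[|X'|>1]\le1/2$, and hence $\E\,m(|X'|)\le4$. Further,
\[
\tau_j^2=\Big(\frac34+\frac{j-3}\beta\Big)_+\quad(j\le3),\qquad\tau_4\le1,\qquad\tau_j^2=\frac54+\frac{j-5}\beta\quad(j\ge5).
\]
The choice of $\beta$ makes Lemma~\ref{lem:high}(i) applicable. Condition $(C_3)$ is our assumption, $(C_4)$ follows from~\eqref{eq:h4}, and $(C_5)$ follows from $h_5\le\sqrt V$.

We have $\tau_6^2\le13/8$, $\tau_7^2\le2$ and $\tau_8^2\sigma^2\le(14-5V)/8$. So $(C_6)$, $(C_7)$ and $(C_8)$ follow from
\[
b+\tau_6\sigma\le\sqrt{17/8},\qquad s+\tau_7\sigma\le\sqrt{3\cdot0.88}-0.2,\qquad\sqrt{V/7}+\tau_8\sigma\le\sqrt{2.15},
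\]
where each right side is less than $1.47$. It remains to check $(C_1)$ and $(C_2)$.

If $\beta>8/3$, then $V<5/14$, $\tau_1^2\sigma^2=(5-14V)/12$ and $\tau_2^2\le11/24$. Thus
\[
h_1+\tau_1\sigma\le\sqrt{(4+\tfrac76)\tfrac5{14}}<1.36,\qquad h_2+\tau_2\sigma\le\sqrt{\tfrac{15}{14}}-0.2+\sqrt{\tfrac{11}{32}}<1.43.
\]
If $\beta=8/3$, then $\alpha=1$, so $(C_1)$ is not needed, and $\tau_2^2=3/8$. From $h_1<t$ and $d>0.2$ we get $h_2<(a+b+c)/2+0.45$. Hence
\[
h_2+\tau_2\sigma<\sqrt{0.96\,(\tfrac34+\tfrac38)}+0.45<1.49.
\]

In every case $\Pr[|X|>3/2]\le1/4$. Together with Lemma~\ref{lem:base} and Propositions~\ref{prop:ind}(a) and~\ref{prop:small}, this proves Theorem~\ref{thm:main}.\qed

\section{Open Problems}\label{sec:open}

The natural completion of Theorem~\ref{thm:main} is the following statement.

\begin{conjecture}\label{conj}
Every normalized Rademacher sum satisfies $\Pr[|X|\le\sqrt2]\ge3/4$.
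\end{conjecture}

Applied to $(x_0+X)/\sqrt2$, it would give $\Pr[|X|>1]+\Pr[|X|>3]\le1/2$, which strengthens~\eqref{eq:toma}. By Proposition~\ref{prop:ind}(a), a counterexample with the fewest terms has $a+b+c<\sqrt2$.

One obstacle is that $\Pr[X\ge\sqrt2]$ can exceed $1/8$ for sums that are not exceptional. Write $1^k$ for $k$ entries equal to $1$. Weights proportional to $(2,1^4)$, $(1^8)$, $(3,2,1^5)$ and $(3,1^9)$ give $5/32$, $37/256$, $17/128$ and $131/1024$, respectively. Near these vectors, a proof of Conjecture~\ref{conj} has to distinguish $>$ from $\ge$.

We also ask whether $F(\sqrt3)=1/16$. The pattern $F(\sqrt k)=2^{-k-1}$ cannot continue further, because eight equal weights give $F(2)\ge9/256>1/32$.

\appendix
\section{Proof of Inequality~\eqref{eq:mean}}\label{app}

The four largest of the $g_j$ are $a+b+c$, $a+b-c$, $a-b+c$ and $|a-b-c|$. Therefore $\bar g_1,\dots,\bar g_8$ are
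\[
a+b+c,\quad a+b,\quad a+\tfrac{b+c}3,\quad\max\big(a,\tfrac{a+b+c}2\big),\quad\tfrac{3a+b+c}5,\quad\tfrac{a+b}3,\quad\tfrac{a+b+c}7,\quad0.
\]
Let $d_0$ be the upper bound on $d$ in the region considered. We use three estimates.

\medskip\noindent\textbf{(A)} By the Cauchy--Schwarz inequality, $\bar g_k+d\le\mu_k\sqrt{V_3}+d_0$, where
\[
(\mu_1^2,\dots,\mu_8^2)=\big(3,\,2,\,\tfrac{11}9,\,1,\,\tfrac{11}{25},\,\tfrac29,\,\tfrac3{49},\,0\big).
\]

\noindent\textbf{(B)} Since $d\le c\le b\le a$, we have $\bar g_3+d\le a+\frac56(b+c)$ and $a+d\le a+\frac12(b+c)$. Each of the other linear forms occurring in $\bar g_k+d$ is at most $(a+b+c)/3$ times the sum of its coefficients. Hence $\bar g_k+d\le\nu_k\sqrt{V_3}$, where
\[
(\nu_1^2,\dots,\nu_8^2)=\big(\tfrac{16}3,\,3,\,\tfrac{43}{18},\,\tfrac{25}{12},\,\tfrac43,\,\tfrac{25}{27},\,\tfrac{100}{147},\,\tfrac13\big).
\]

\noindent\textbf{(C)} Since $a^2+\rho^2\le1-2d^2$,
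\[
\bar g_4+d+\theta_4\rho\le d+\sqrt{\max\big\{(1+\theta_4^2)(1-2d^2),\ \tfrac34+\theta_4^2\big\}}.
\]
In regions II and III the right side is increasing for $d\le d_0$, so we may put $d=d_0$.

\medskip
We use (B) throughout region I and at the entry marked $\dagger$. We use (C) at the entries marked $*$, and (A) elsewhere. After (A) or (B), the left side of~\eqref{eq:mean} is bounded by a function of $V_3$ of the form~\eqref{eq:cs}, plus a constant. We maximize this function over the range of $V_3$ in the region. The resulting bounds, rounded up, are as follows.
\[
\begin{array}{c|llllllll}
k&1&2&3&4&5&6&7&8\\\hline
\mathrm{I}&1.478&1.387&1.435&1.4995&1.467&1.468&1.487&1.453\\
\mathrm{II}&1.478&1.495&1.457&1.474^*&1.438&1.479&1.497&1.494\\
\mathrm{III}&-&-&1.481&1.487^*&1.485&1.498&1.473&1.419\\
\mathrm{IV}&-&1.405&1.347&1.407&1.292&1.324&1.383&1.406^\dagger\\
\mathrm{V}&-&-&1.350&1.402&1.350&1.393&1.394&1.362
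\end{array}
\]
A dash marks an index $k\le\alpha$, or the index $k=2$ of region III, which was treated in Section~\ref{sec:small}. The tightest entry is the one for region I and $k=4$:
\[
\tfrac56\sqrt{0.63}+\tfrac{2\sqrt2}3\sqrt{0.79}<0.66144+0.83799<1.4995.
\]
Rows I--III lie below $3/2$, and rows IV and V lie below $\sqrt2$, as required.

\end{document}
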